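# Simpler Proofs of Instance and Universal Optimality for Imprecise Pareto Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imprecise point set is a family $F$ of $n$ regions, each hiding one point that can be retrieved at a cost. De Berg, Bække, Eriksen, van der Hoog, Rotenberg, and Rutschmann recently showed how to reconstruct the Pareto front of the hidden points when the regions overlap. After $O(n\log n)$ preprocessing, they use an instance-optimal number of retrievals. They spend $O(\log n)$ time per retrieval for axis-aligned rectangles, and universally optimal time for unit squares.

We give short, self-contained proofs of these results. We sort the regions along one staircase that meets them all, and compare each region only with its two neighbors. Instance-optimality then follows by counting the ends of intervals in this order. For unit squares, a single scan with a finger search tree suffices, and a single encoding argument pays for all its searches.

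## 1 Introduction

Computing the Pareto front of $n$ points in the plane is as hard as sorting. It can become much easier when the approximate positions of the points are known in advance. Held and Mitchell [7] introduced a preprocessing model for exploiting such knowledge.

**Imprecise geometry.** We are given regions $F=(R_1,\dots,R_n)$, which we may preprocess. A *realization* $P\sim F$ consists of one point $p_i\in R_i$ per region. The true realization is hidden, and *retrieving* $R_i$ reveals $p_i$. We must report which points lie on the Pareto front and in what order, but we need not report their coordinates.

### 1.1 Optimality beyond the worst case

When all regions coincide, preprocessing does not help. Overlapping regions therefore call for finer measures than the worst case over all $F$.

**Universal optimality.** Let $T(F)\ge1$ be the best worst-case reconstruction time, over all $P\sim F$, of any program, even one designed for $F$ alone. A program is *universally optimal* if it takes $O(T(F))$ time for every $F$. Van der Hoog, Kostitsyna, Löffler, and Speckmann obtained such bounds for sorting points in intervals [10] and for the Pareto front of disjoint rectangles [11]. Löffler and Raichel [9] studied convex hulls of unit disks with bounded overlap.

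**Instance-optimality.** Let $r(F,P)$ be the smallest number of retrievals that determine the output. An algorithm is *instance-optimal* if it always makes $O(r(F,P))$ retrievals. Bruce, Hoffmann, Krizanc, and Raman [2] achieved this for maximal points and convex hulls by repeatedly retrieving small witness sets. For convex hulls, polylogarithmic time per retrieval was achieved in [5]. The work closest to ours is by de Berg et al. [4], who treat Pareto fronts of overlapping regions.

**Our contributions.** We reprove the main results of [4]. With $O(n\log n)$ preprocessing time and $O(n)$ space, we obtain:

- for axis-aligned rectangles, $O(r(F,P))$ retrievals and $O(1+r(F,P)\log n)$ time (Theorems 7 and 8);
- for axis-aligned unit squares, $O(r(F,P))$ retrievals and $O(T(F))$ time (Theorem 14).

The overlap is arbitrary, and we make no general position assumption. We use no lemma of [4]. Apart from textbook tools we need only finger search trees, which [4] also uses. We do not optimize constants: our $O(r(F,P))$ hides a factor $25$, where the proof in [4] gives $5$.

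| Step | Proof in [4] | Proof here |
|---|---|---|
| Regions to set aside | dependency relation, range searching | comparison with two neighbors |
| Instance-optimality | case analysis of vanishing dependencies | counting ends of intervals |
| Rectangles | layers, point location, interval propagation, ray shooting | one scan with a threshold |
| Unit squares | grid, three region types, two sweeps | one scan with a finger |
| Lower bound for the searches | one construction per type, interval lemma | one encoding argument |

*Table 1: The ingredients of the two proofs.*

**What we borrow.** From [4] we take the plan of setting some regions aside, retrieving the undominated remainder, and then merging. We also take the use of a sweep and of finger searches, and the idea of deriving lower bounds from the number of retrievals and the number of outputs. In the latter, unused points are placed at bottom-left corners, as in [4]. Our Lemma 11 is a discrete relative of the interval lemma from sorting under partial information [3, 6]. The simplification comes from the neighbor rule (Definition 3), the three shifted staircases (Lemma 9), and the row order (Lemma 12).

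## 2 Preliminaries

Each region $R_i$ is a closed axis-aligned rectangle, possibly a segment or a point. Its bottom-left corner is $l_i$ and its top-right corner is $u_i$. Logarithms are binary.

**Pareto fronts.** We write $p<q$, and say that $q$ *dominates* $p$, if $x(p)<x(q)$ and $y(p)<y(q)$. We write $p\le q$ if both inequalities hold weakly. We write $p\prec q$ if
$$p\ne q,\qquad x(p)\le x(q),\qquad y(p)\ge y(q).$$
The relation $\prec$ is transitive, and two distinct points are comparable under exactly one of $<$ and $\prec$. The *key* of $p$ is $s(p)=x(p)-y(p)$, so $p\prec q$ implies $s(p)<s(q)$.

The front $\mathrm{PF}(P)$ lists the indices of the undominated points in $\preceq$-order, with coincident points grouped. Every point off the front is dominated by a point on it. Hence deleting points that are off the front does not change the front.

**The inner staircase.** Let $D=\{p : p<l_j\text{ for some }j\}$, which is called the inner Pareto front in [4]. A point of $D$ is dominated in every realization. The boundary $\Sigma$ of the open set $D$ is a staircase, totally ordered by $\prec$. For every real $t$ it has exactly one point $\sigma(t)$ of key $t$. A point $p$ of key $t$ lies outside $D$ if and only if $\sigma(t)\le p$.

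We compute $\Sigma$ by sorting the corners $l_j$. We then *normalize* $F$: we delete every region with $u_i\in D$, and we merge identical one-point regions into one region that carries all their indices. This takes $O(n\log n)$ time and affects neither $D$ nor the reconstruction problem. From now on $F$ is normalized.

**Lemma 1.** *In $O(n\log n)$ time we can renumber the regions and find a realization $Q\sim F$ with $q_1\preceq q_2\preceq\dots\preceq q_n$.*

*Proof.* The corner $l_i$ lies in the closure of $D$, and $u_i\notin D$, so $R_i$ meets $\Sigma$. Both coordinates are monotone along $\Sigma$, so binary search finds a point $q_i\in R_i\cap\Sigma$. Sort these points by key. ∎

We fix this numbering and this $Q$ throughout.

**Updating a front.** We store a front $\Phi$ in order of key, with one node per location. We write $|\Phi|$ for the number of nodes.

**Observation 2.** *Suppose that the position of $s(z)$ in $\Phi$ is known. In constant time we can find a point of $\Phi$ that dominates $z$, or learn that there is none. We can also replace $\Phi$ by the front of $\Phi\cup\{z\}$, using deletions next to this position and at most one insertion.*

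*Proof.* The points $p\prec z$ form a prefix of $\Phi$, and the points $p\succ z$ form a suffix. The position of $s(z)$ lies within, or at an end of, the remaining middle part. No point of $\Phi$ dominates another, so the middle points all dominate $z$, all equal $z$, or are all dominated by $z$. The two nodes next to the position tell us which case holds. ∎

### 2.1 Reconstruction algorithms

A set $S$ of indices is *sufficient* for $(F,P)$ if all realizations that agree with $P$ on $S$ have the same front. Thus $r(F,P)$ is the minimum size of a sufficient set.

*Remark.* In [4], only the strict order $\prec$ on the front is required to be the same. This is equivalent. If that order is nonempty, it determines the front and its groups. Suppose that it is empty in all the realizations concerned. Replace the regions of $S$ by their points, normalize, and apply Lemma 1. All resulting points $q_i$ must coincide. If two or more regions remained, one of them would not be a point, and moving its $q_i$ horizontally or vertically would give two distinct front points. So one region remains, and the front is again determined.

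As in [4], a *strategy* only specifies retrievals, while a *program* runs on a real RAM and returns the front as a pointer structure. The output may reuse lists built during preprocessing. Each retrieval takes at least one step, and coordinates influence the discrete state of a program only through comparisons. For fixed $F$, a program is therefore a decision tree of bounded degree. If the realizations of $F$ have $U(F)$ distinct fronts, then
$$T(F)\ge \max_{P\sim F} r(F,P)\qquad\text{and}\qquad T(F)=\Omega(\log U(F)).\tag{1}$$

## 3 An instance-optimal strategy from neighboring regions

Write $R_i\prec R_j$ if $p\prec p'$ for all $p\in R_i$ and $p'\in R_j$. To test this, it suffices to compare the bottom-right corner of $R_i$ with the top-left corner of $R_j$.

**Definition 3.** A region $R_i$, or its index $i$, is *separated* if $R_{i-1}\prec R_i\prec R_{i+1}$, where conditions involving $R_0$ or $R_{n+1}$ are void. Otherwise it is *crowded*. We let $K$ be the set of crowded indices and put $m=|K|$.

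**Lemma 4.** *Let $i$ be separated.*

*(a) If $j>i$ is also separated, then $R_i\prec R_j$.*

*(b) The corner $u_i$ dominates no corner $u_j$.*

*Proof.* (a) For $j=i+1$ this holds by definition. Otherwise $p\prec q_{i+1}\preceq q_{j-1}\prec p'$ for all $p\in R_i$ and $p'\in R_j$.

(b) If $j>i$, then $x(u_i)\le x(q_{i+1})\le x(q_j)\le x(u_j)$. If $j<i$, then $y(u_i)\le y(q_{i-1})\le y(q_j)\le y(u_j)$. ∎

**Cuts.** Let $c_1<c_2<\cdots$ be the separated indices. By Lemma 4(a), the following two arrays are monotone:
$$x(l_{c_1}),\,x(u_{c_1}),\,x(l_{c_2}),\,x(u_{c_2}),\dots\qquad\text{and}\qquad y(u_{c_1}),\,y(l_{c_1}),\,y(u_{c_2}),\,y(l_{c_2}),\dots$$
A point $p$ divides the first array into the entries smaller than, equal to, and larger than $x(p)$, where some of these parts may be empty. It divides the second array likewise by $y(p)$. We call the four dividing positions the *cuts* of $p$. A cut *splits* a region if it lies between the two entries of that region.

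**The strategy.** An order on $K$ is *admissible* if $i$ comes before $j$ whenever $u_i$ dominates $u_j$. The strategy works with any admissible order.

> **Algorithm 1.** Start with $\Phi=\emptyset$.
>
> *Stage 1.* For each $i\in K$ in an admissible order, if no point of $\Phi$ dominates $u_i$:
> 1. Retrieve $p_i$.
> 2. Replace $\Phi$ by the front of $\Phi\cup\{p_i\}$. This step may be omitted if $p_i\in D$.
>
> *Stage 2.* Retrieve every separated region that is split by a cut of a point of $\Phi$.

**Lemma 5.** *(a) If a crowded index $j$ is on $\mathrm{PF}(P)$, then $p_j$ enters $\Phi$ at the turn of $j$ and never leaves.*

*(b) If Stage 1 retrieves $p_i$, then no point of $P$ dominates $u_i$.*

*Proof.* (a) No point of $P$ dominates $p_j$. So none dominates $u_j$, and $p_j\notin D$. Hence $p_j$ is retrieved, inserted, and kept.

(b) Otherwise $u_i<p_j\le u_j$ for some $j$ on $\mathrm{PF}(P)$. By Lemma 4(b), $j$ is crowded, and by admissibility it comes before $i$. By (a), $p_j\in\Phi$ at the turn of $i$, so $p_i$ is not retrieved. ∎

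**Lemma 6.** *Algorithm 1 retrieves a sufficient set. Given $\Phi$ and the cuts of its points, we can execute Stage 2 and output $\mathrm{PF}(P)$ as a linked list in $O(1+|\Phi|)$ time.*

*Proof.* By Lemma 5(a), $\mathrm{PF}(P)$ is the front of $\Phi$ together with the points of the separated regions. Partition the sequence of separated regions into $O(1+|\Phi|)$ *blocks*. Each split region is a block of its own, and the other blocks are the maximal runs of unsplit regions that no cut interrupts. Each of the four kinds of cut moves monotonically as we walk along $\Phi$, so we find the blocks by merging four sorted lists.

Represent a split region by its retrieved point, and any other block by the point $q_i$ of its first region. By the definition of cuts, every true point of a block compares with every point of $\Phi$, in both coordinates, exactly as its representative does. By Lemma 4(a), points of distinct separated regions are $\prec$-ordered by index. So we obtain $\mathrm{PF}(P)$ by taking the front of $\Phi$ and the representatives, and replacing each surviving representative by its block. A representative that coincides with a point of $\Phi$ stands for a single region, which joins that group.

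To compute this front, merge the two lists by key and apply Observation 2 to each point in turn. The position is always the end of the list, so this takes linear time. Each block is a sublist of a precomputed linked list of the separated regions, and is spliced in with constant work. We used only retrieved points, so the retrieved set is sufficient. ∎

### 3.1 Instance-optimality

**Theorem 7.** *Stage 1 makes at most $5\,r(F,P)$ retrievals, and Algorithm 1 makes at most $25\,r(F,P)$ in total.*

*Proof.* Let $S$ be a smallest sufficient set. Call a realization *consistent* if it agrees with $P$ on $S$. All consistent realizations have the same front. Let $B$ be the set of indices that are on this front and not in $S$.

If Stage 1 retrieves $p_i$ with $i\notin S$, then $i\in B$. Indeed, moving $p_i$ to $u_i$ gives a consistent realization, and by Lemma 5(b) it has $i$ on its front. So it suffices to count the crowded members of $B$.

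Consider the consistent realization $P^*$ that uses $q_j$ for every $j\notin S$. The points of $Q$ do not dominate one another, so
$$\{1,\dots,n\}\setminus B=\bigcup_{h\in S}\Big(\{h\}\cup\{j : q_j<p_h\}\Big).$$
The condition $x(q_j)<x(p_h)$ defines a prefix of the indices, and $y(q_j)<y(p_h)$ defines a suffix. Thus the complement of $B$ is a union of at most $2|S|$ intervals of indices. At most $4|S|$ members of $B$ are adjacent to these intervals.

Every other member of $B$ is separated. To see this, let $i,i+1\in B$. Any two points $p\in R_i$ and $p'\in R_{i+1}$ occur together in a consistent realization, whose front equals that of $P^*$. Since $q_i\preceq q_{i+1}$, either $p\prec p'$ for all such pairs or $p=p'$ for all such pairs. Normalization excludes the latter, so $R_i\prec R_{i+1}$.

Hence Stage 1 makes at most $|S|+4|S|$ retrievals. Stage 2 makes at most four per point of $\Phi$. ∎

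## 4 Overview of the two programs

**Preprocessing.** Both programs compute $\Sigma$, the realization $Q$, the list of separated regions, and the two arrays that define cuts. This takes $O(n\log n)$ time and $O(n)$ space. By Lemma 6, it remains to execute Stage 1 and to locate the cuts.

**Rectangles.** Here we can afford a binary search per retrieval, but we cannot afford to visit every crowded region. We scan from top to bottom and jump over dominated regions.

**Unit squares.** Here we can afford to visit every crowded region, but not a full binary search per visit. We choose an order in which consecutive searches are close together, and start each search where the previous one ended.

## 5 A reconstruction program for rectangles

Sort $K$ by decreasing $y(u_i)$, which is an admissible order. Build a static balanced binary tree over this order, in which each node stores the largest $x(u_i)$ in its subtree. Given a position and a threshold $\xi$, the tree finds the next index $i$ with $x(u_i)\ge\xi$ in $O(\log n)$ time. We keep $\Phi$ in a balanced search tree.

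> **Algorithm 2 (Stage 1 for rectangles).** Set $\xi=-\infty$. While there is a next index $i$ with $x(u_i)\ge\xi$, advance to it and do the following:
> 1. If some $p\in\Phi$ dominates $u_i$, set $\xi=x(p)$.
> 2. Otherwise retrieve $p_i$ and update $\Phi$.

**Theorem 8.** *Any family $F$ of $n$ axis-aligned rectangles can be preprocessed in $O(n\log n)$ time and $O(n)$ space so that, for every $P\sim F$, the front $\mathrm{PF}(P)$ is reconstructed with $O(r(F,P))$ retrievals in $O(1+r(F,P)\log n)$ time.*

*Proof.* Suppose that Algorithm 2 jumps over $j$, and that the current threshold was set by $p$ at index $i$. Then $x(u_j)<x(p)$ and $y(u_j)\le y(u_i)<y(p)$. So $u_j$ is dominated by a retrieved point, and hence by a point of $\Phi$. Thus Algorithm 2 executes Stage 1.

Suppose that it makes $k$ retrievals. Step 1 strictly increases $\xi$ to the $x$-coordinate of a retrieved point, so this happens at most $k$ times. There are thus at most $2k$ iterations. Each point is inserted into and deleted from $\Phi$ at most once, and $k=0$ only if $K$ is empty. By Observation 2, Stage 1 takes $O(1+k\log n)$ time. We locate the cuts by $O(k)$ binary searches and apply Lemma 6. Theorem 7 gives $k\le5\,r(F,P)$ and bounds the total number of retrievals. ∎

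As in [4], the output can also be a balanced tree. Keep the separated regions in such a tree, and replace the $O(k)$ splices of Lemma 6 by splits and joins, at $O(\log n)$ time each.

## 6 A universally optimal program for unit squares

From now on $l_i=u_i-(1,1)$ for all $i$. We first prove the lower bounds and then give a program that matches them. Both use the *window* of a square:
$$J_i=\{t\in\mathbb R : |t-s(u_i)|\le1\ \text{ and }\ \sigma(t)\le u_i\}.$$
The coordinates of $\sigma(t)$ are continuous and monotone in $t$. So $J_i$ is a closed interval, and we precompute it by binary search on $\Sigma$. Let $E=\{(0,0),(1,0),(0,1)\}$.

**Lemma 9.** *(a) If $p\in R_i\setminus D$, then $s(p)\in J_i$. In particular, $s(u_i)\in J_i$.*

*(b) If $t\in J_i$, then $\sigma(t)+e\in R_i$ for some $e\in E$.*

*Proof.* (a) We have $\sigma(s(p))\le p\le u_i$, and all keys in $R_i$ are within $1$ of $s(u_i)$.

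(b) Write $u_i-\sigma(t)=(a,b)$. The definition of $J_i$ gives $a,b\ge0$ and $|a-b|\le1$. Moreover $\min(a,b)\le1$, since otherwise $\sigma(t)<l_i$ and so $\sigma(t)\in D$. Thus one of $a,b$ lies in $[0,1]$ and the other in $[0,2]$. Hence $(a,b)-e\in[0,1]^2$ for some $e\in E$, which means that $\sigma(t)+e\in R_i$. ∎

### 6.1 Universal lower bounds

**Lemma 10.** $m\le5\,T(F)$.

*Proof.* No $q_j$ dominates a corner $u_i$, since it would then dominate $q_i$. So on the realization $Q$, Stage 1 retrieves all $m$ crowded regions. Theorem 7 and (1) give $m\le5\,r(F,Q)\le5\,T(F)$. ∎

**Lemma 11.** *Let $X$ be a set of at most $2m$ reals such that $w_i:=|X\cap J_i|\ge1$ for all $i\in K$. Then*
$$\sum_{i\in K}\log w_i\le 11m+3\log U(F).$$

*Proof.* There are $\prod_{i\in K}w_i$ maps $f\colon K\to X$ with $f(i)\in J_i$ for all $i$. We encode each such map using three fronts.

By Lemma 9(b), we can choose shifts $e_i\in E$ with $\sigma(f(i))+e_i\in R_i$. For $e\in E$, let $K_e=\{i\in K : e_i=e\}$. Define a realization $P_e$ by placing the point of each $i\in K_e$ at $\sigma(f(i))+e$, and the point of every other region $R_j$ at $l_j$.

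The points of $K_e$ lie on the staircase $\Sigma+e$, so they do not dominate one another. They lie outside $D$, so no $l_j$ dominates them. Hence $\mathrm{PF}(P_e)$ contains all of $K_e$, sorted by the value of $f$.

It follows that $f$ is determined by the following data:

- the shifts, for which there are at most $3^m$ choices;
- for each $e$, the multiset of values of $f$ on $K_e$, with at most $\binom{|X|+m}{m}\le2^{3m}$ choices;
- for each $e$, the front $\mathrm{PF}(P_e)$, with at most $U(F)$ choices.

Therefore $\prod_{i\in K}w_i\le3^m\big(2^{3m}\,U(F)\big)^3$. Take logarithms. ∎

The decoding does not use the grouping of coincident points. So the lemma remains true if $U(F)$ instead counts the outputs of a program that breaks such ties arbitrarily.

### 6.2 Scanning row by row

During preprocessing we partition the crowded squares into *rows*. Repeatedly take the highest remaining square, and let the next row consist of all remaining squares whose top side is at most $1$ lower than its top side. The *row order* lists the rows from top to bottom, and each row by decreasing $x(u_i)$. It is admissible: if $u_i$ dominates $u_j$, then $i$ lies in an earlier row than $j$, or earlier in the same row.

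The keys $s(u_i)$ may jump back and forth in this order, but they stay close to a sequence that is nearly monotone. Define the *anchor* $\alpha_i$ as the largest $s(u_j)$, where $j$ ranges over $i$ and the later members of its row.

**Lemma 12.** *(a) For every $i\in K$ we have $\alpha_i\in J_i$.*

*(b) For every real $t$, the truth value of "$\alpha_i>t$" changes at most five times along the row order.*

*Proof.* (a) Let $\alpha_i=s(u_j)$, where $j$ equals $i$ or comes later in its row. Since $s(u_j)\ge s(u_i)$,
$$0\le x(u_i)-x(u_j)\le y(u_i)-y(u_j)\le1.$$
So $u_j\in R_i$. By normalization $u_j\notin D$, and Lemma 9(a) applies.

(b) Suppose that $j$ is at least two rows below $i$. Then $y(u_j)<y(u_i)-1=y(l_i)$. Since $l_i$ does not dominate $u_j$, we have $x(u_j)\ge x(l_i)$. Hence $s(u_j)>s(l_i)=s(u_i)$.

Now let $\rho$ be the first row that contains a square with $s(u_i)>t$. If there is no such row, the statement "$\alpha_i>t$" is always false. Otherwise it is false before row $\rho$, and by the previous paragraph it is true from row $\rho+2$ on. Anchors do not increase within a row. So the truth values form at most six runs: false, then true and false in row $\rho$, then true and false in row $\rho+1$, and finally true. ∎

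We keep $\Phi$ in a finger search tree, namely a level-linked $(2,4)$-tree [1, 8]. Starting from the empty tree, it supports insertions and deletions at a known position in amortized constant time. Given a pointer to a node, called the finger, it locates a key in $O(\log(2+d))$ time, where $d$ is the number of stored keys between the finger and that key. After each search and any resulting update, we leave the finger at a node next to the position of the key that was searched for.

> **Algorithm 3 (Stage 1 for unit squares).** For each $i\in K$ in row order:
> 1. Search for $s(u_i)$. If a point of $\Phi$ dominates $u_i$, go to the next index.
> 2. Retrieve $p_i$. If $s(p_i)\in J_i$, search for $s(p_i)$ and update $\Phi$.

By Lemma 9(a), an update is omitted only if $p_i\in D$. So Algorithm 3 executes Stage 1.

**Lemma 13.** *Algorithm 3 runs in $O(T(F))$ time.*

*Proof.* Let $X=\{s(u_i),s(p_i) : i\in K\}$ and $w_i=|X\cap J_i|$. Then $|X|\le2m$ and $w_i\ge1$. Every stored key, every key searched for, and every anchor lies in $X$. For $t,t'\in X$, let $d(t,t')$ be the absolute difference of their ranks in $X$. A search for $t'$ that follows a search for $t$ costs $O(\log(2+d(t,t')))$. By Observation 2, all work other than searching takes $O(1+m)$ time.

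At the turn of $i$ we make at most two searches, and their keys lie in $J_i$. So the second search costs $O(1+\log w_i)$. If $j$ directly follows $i$, then by Lemma 12(a) the first search for $j$ covers a rank distance of at most $w_i+d(\alpha_i,\alpha_j)+w_j$. It therefore costs
$$O\big(1+\log w_i+\log w_j+d(\alpha_i,\alpha_j)\big).$$

The number $d(\alpha_i,\alpha_j)$ counts those $t\in X$ for which exactly one of $\alpha_i>t$ and $\alpha_j>t$ holds. By Lemma 12(b), these numbers sum to at most $5|X|\le10m$ over all consecutive pairs. The total time is thus
$$O\Big(1+m+\sum_{i\in K}\log w_i\Big).$$
By Lemma 11 this is $O(1+m+\log U(F))$, which is $O(T(F))$ by Lemma 10 and (1). ∎

### 6.3 The complete program

**Theorem 14.** *Any family $F$ of $n$ axis-aligned unit squares can be preprocessed in $O(n\log n)$ time and $O(n)$ space so that, for every $P\sim F$, the front $\mathrm{PF}(P)$ is reconstructed with $O(r(F,P))$ retrievals in universally optimal time $O(T(F))$.*

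*Proof.* Besides the data of Section 4, we precompute the row order and, for each $i\in K$, the window $J_i$ and the cuts of $u_i$. This requires only sorting and $O(n)$ binary searches.

We execute Stage 1 by Algorithm 3, which takes $O(T(F))$ time by Lemma 13. In both arrays that define cuts, entries two positions apart differ by at least $1$. The coordinates of $p_i$ are within $1$ of those of $u_i$. So we find the cuts of each $p_i\in\Phi$ by walking a constant number of steps from the cuts of $u_i$.

Lemma 6 then completes the reconstruction in $O(1+m)$ time, which is $O(T(F))$ by Lemma 10. The program executes Algorithm 1, so Theorem 7 bounds its retrievals. ∎
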